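\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Itheorem}{Theorem}
\newtheorem{Icorollary}[Itheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
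\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Normal automorphisms of absolute Galois groups of arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12F10, 20E36; Secondary 20E18, 12E30, 12J10}
\keywords{normal automorphisms; absolute Galois groups; maximal pro-$p$ Galois groups; families preserving isomorphisms; Kummer theory}

\begin{abstract}
Let $G$ be the absolute Galois group of an arbitrary field, and let $p$ be a prime.
We show that every normal automorphism of $G$ is inner if no nontrivial closed normal subgroup of $G$ is abelian or of order prime to $p$.
The theorem has a relative form for the closed normal subgroups of $G$.
A second criterion, in terms of regular representations, settles two problems of Minamide, Sawada and Tsujimura.
For odd $p$, we deduce that a nonabelian maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity has only inner normal automorphisms.
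\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An automorphism of a profinite group $G$ is \emph{normal} if it maps every closed normal subgroup of $G$ onto itself.
When $G$ is the absolute Galois group $G_K$ of a field $K$, this means that the automorphism acts trivially on the set of finite Galois extensions of $K$.
Normal automorphisms are known to be inner in the following cases:
\begin{enumerate}[(a)]
\item $G$ is the absolute Galois group of a number field. This is part of the Neukirch--Uchida theorem \cite{Neu69,Uch76}.
\item $G$ is a nonabelian free profinite group \cite{Jar80}.
\item $G$ is pseudo-$p$-free in the sense of Jarden--Ritter \cite[Theorem~1]{JR80}. This class contains the absolute Galois groups of $p$-adic local fields and the pro-$\mathcal C$ groups presented by $e$ generators and $d$ relations with $e\ge d+2$ \cite[Theorems~A and~B]{JR80}.
\end{enumerate}
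Here and below, $\mathcal C$ is a \emph{full formation}, that is, a class of finite groups closed under subgroups, quotients and extensions.
Pseudo-$p$-freeness requires each open normal subgroup $N$ to have an abelian quotient containing $\Z_p[G/N]$.
A general absolute Galois group has no such quotients; it may even be perfect.

We study a stronger property.
For a closed normal subgroup $M$ of $G$, an automorphism of $M$ is \emph{$G$-normal} if it maps every closed normal subgroup of $G$ contained in $M$ onto itself.
Write $\Aut_G(M)$ for the group of these automorphisms.
We call $G$ \emph{normally rigid} if conjugation induces an isomorphism
\begin{equation*}
G\xrightarrow{\sim}\Aut_G(M)
\end{equation*}
for every nontrivial closed normal subgroup $M$.
Taking $M=G$ shows that the normal automorphisms of such a group are inner.
Our main theorem applies to arbitrary fields, under the following condition on the group:
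\begin{equation}
\tag{$*_p$}\label{eq:star}
\text{No nontrivial closed normal subgroup of $G$ is abelian or of order prime to $p$.}
\end{equation}

\begin{Itheorem}[{Theorem~\ref{thm:main}}]
\label{intro:main}
Let $K$ be a field such that $G_K$ satisfies \eqref{eq:star} for some prime $p$.
Then $G_K$ is normally rigid.
In particular, every normal automorphism of $G_K$ is inner.
\end{Itheorem}

Neither half of \eqref{eq:star} can be omitted, as $\Z_p$ and Lemma~\ref{lem:counterexample} show.
In the proof, we show that a normal automorphism sends the Kummer class of an element $x$ to a multiple of a Galois conjugate whenever the classes of $x$ and $1-x$ are independent.
The five-term relation then shows that the conjugating element can be chosen independently of $x$.

\medskip

We turn to isomorphisms between subgroups.
Following Minamide--Sawada--Tsujimura \cite{MST26}, an isomorphism $H\to H'$ between closed subgroups of $G$ is \emph{families preserving} if it sends each procyclic subgroup to a $G$-conjugate of itself.
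An \emph{almost pro-$\mathcal C$-maximal quotient} of $G$ is a group $G/\ker(N\to N^{\mathcal C})$, where $N$ is open and normal in $G$ and $N^{\mathcal C}$ is its maximal pro-$\mathcal C$ quotient.
Suppose that $H$ and $H'$ contain nontrivial closed normal subgroups of $G$.
By \cite[Theorem~B]{MST26}, a families preserving isomorphism is then induced by an inner automorphism if $G=G_K$ with $K$ Hilbertian or Henselian discretely valued of residue characteristic $p$, and also for certain almost pro-$\mathcal C$-maximal quotients of these groups.
By \cite[Theorem~C]{MST26}, the same is true for nonabelian free groups, surface groups and Demu\v{s}kin groups of rank at least three.
The introduction of that paper leaves two problems open:
\begin{enumerate}[(1)]
\item Does the conclusion of \cite[Theorem~B]{MST26} hold for normal automorphisms?
\item Does \cite[Theorem~C]{MST26} extend to all pro-$\mathcal C$ groups with $e$ generators and $d\le e-2$ relations?
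\end{enumerate}
We answer both affirmatively by means of a twisted variant of pseudo-$p$-freeness.

\begin{Itheorem}[{Theorem~\ref{thm:examples}}]
\label{intro:examples}
Let $p$ be a prime, and let $G$ be one of the following groups:
\begin{enumerate}[(a)]
\item The absolute Galois group of a Hilbertian field.
\item The absolute Galois group of a discretely valued field of residue characteristic $p$, not necessarily Henselian.
\item A profinite group presented by $e<\infty$ generators and $d\le e-2$ relations, or a free profinite group of infinite rank.
\end{enumerate}
Then $G$ is normally rigid, and so is every almost pro-$\mathcal C$-maximal quotient of $G$ with $\Z/p\Z\in\mathcal C$.
\end{Itheorem}

\begin{Icorollary}[{Lemma~\ref{lem:subgroups}}]
\label{intro:subgroups}
Let $G$ be one of the normally rigid groups in Theorem~\ref{intro:main} or~\ref{intro:examples}.
Let $H$ and $H'$ be closed subgroups of $G$, each containing a nontrivial closed normal subgroup of $G$.
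Let $\varphi\colon H\to H'$ be an isomorphism that preserves every closed normal subgroup of $G$ contained in $H\cap H'$; for example, let $\varphi$ be families preserving.
Then $\varphi$ is induced by an inner automorphism of $G$.
\end{Icorollary}

Abelian normal subgroups arising from tame inertia can often be treated separately.
This leads to a complete answer for the maximal pro-$p$ quotient $G_K(p)$ in the situation below.

\begin{Itheorem}[{Theorems~\ref{thm:pro-p} and~\ref{thm:hlf}}]
\label{intro:pro-p}
The following hold:
\begin{enumerate}[(1)]
\item Let $p$ be an odd prime, and let $K$ be a field containing a primitive $p$-th root of unity. Then $G_K(p)$ has a normal automorphism that is not inner if and only if $G_K(p)$ is abelian and nontrivial.
\item If $K$ is a higher local field of positive dimension, then every normal automorphism of $G_K$ is inner.
\end{enumerate}
\end{Itheorem}

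The use of regular representations in this subject goes back to \cite{Uch76} and \cite{JR80}.
Lemmas~\ref{lem:trivial-quotient} and~\ref{lem:span} adapt arguments on rigid elements and commuting pairs from \cite{AEJ87,BT02,Top17}.
Section~\ref{sec:examples} and Lemma~\ref{lem:transfer} adapt the use of split embedding problems, logarithms and the transfer in Yamaguchi's work on ab-faithfulness \cite{Yam26}.

\section{Normal rigidity and germs of characters}
\label{sec:germs}

Homomorphisms, cocycles and cohomology of profinite groups are continuous throughout.
Commutator subgroups are closed, and $G^{[2]}$ denotes the second derived subgroup of $G$.
We fix a prime $p$.

\begin{lemma}
\label{lem:subgroups}
The conclusion of Corollary~\ref{intro:subgroups} holds for every normally rigid group $G$.
\end{lemma}

\begin{proof}
Nontrivial closed normal subgroups of $G$ have trivial centralizers, so any two of them intersect nontrivially.
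Thus $H\cap H'$ contains a nontrivial closed normal subgroup $M$ of $G$.
Since $\varphi|_M$ is $G$-normal, we may compose $\varphi$ with an inner automorphism and assume that $\varphi|_M$ is the identity.
For $h\in H$ and $m\in M$, we then have $\varphi(h)m\varphi(h)^{-1}=hmh^{-1}$.
Hence $h^{-1}\varphi(h)$ centralizes $M$ and is trivial.

If $\varphi$ is families preserving, then so is $\varphi^{-1}$.
Both map every closed normal subgroup of $G$ contained in $H\cap H'$ into itself, so the preceding argument applies.
\end{proof}

Let $D$ be a closed normal subgroup of a profinite group $G$.
Put
\begin{equation*}
\cG(D)\coloneqq\varinjlim_U\Hom(U,\Q_p),
\end{equation*}
where $U$ runs through the open subgroups of $D$.
The set $\cU$ of those $U$ that are normal in $G$ is cofinal.
The transition maps are injective because $\Q_p$ is torsion-free.
We say that $v$ is \emph{defined on $U$} if it belongs to $\Hom(U,\Q_p)$.

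An automorphism $\varphi$ of $D$ acts on $\cG(D)$ by $\varphi v=v\circ\varphi^{-1}$.
In particular, $G$ acts through conjugation, and the stabilizers in $D$ are open.
For an open subgroup $U$ of $D$, let $\pi_Uv$ be the average of the finite $U$-orbit of $v$.

If $e\ne0$ is defined on $U$, then $U/\ker(e|_U)\simeq\Z_p$.
Hence every homomorphism $U\to\Q_p$ that vanishes on $\ker(e|_U)$ is a multiple of $e$.
We write $U(e,m)$ for the subgroup of index $p^m$ in $U$ that contains $\ker(e|_U)$.

\begin{definition}
A subspace $V$ of $\cG(D)$ is \emph{admissible} if every finite subset of $V$ lies in a finite-dimensional $G$-stable subspace of $V$ on which some open subgroup of $G$ acts by scalars.
\end{definition}

For the rest of this section, fix an admissible subspace $V$, a closed normal subgroup $M$ of $G$ containing $D$, and $\varphi\in\Aut_G(M)$.
Note that $\varphi$ preserves $D$ and every $U\in\cU$.
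For $v\in V$, put
\begin{equation*}
S(v)\coloneqq\{g\in G:\varphi v\in\Q_p^\times\cdot gv\}.
\end{equation*}

\begin{lemma}
\label{lem:basic}
The following hold:
\begin{enumerate}[(1)]
\item\label{item:stable} The automorphism $\varphi$ preserves every finite-dimensional $G$-stable subspace $W$ of $V$.
\item\label{item:average} For $v\in V$, the set $S(v)$ is open and closed, and $S(v)\subseteq S(\pi_Uv)$ for every $U\in\cU$.
\item\label{item:pencil} For nonzero $e,f\in V$, we have $S(\lambda e-f)\subseteq S(e)\cap S(f)$ for all but finitely many $\lambda\in\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:stable} Choose $U\in\cU$ on which all elements of $W$ are defined, and let $R\subseteq U$ be their common kernel.
Then $R$ is normal in $G$, so $\varphi(R)=R$.
Evaluation identifies $U/R$ with a lattice in the dual of $W$.
Thus $W=\Hom(U/R,\Q_p)$, which is preserved by $\varphi$.

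\noindent\ref{item:average} The set $S(v)$ is a union of cosets of the stabilizer of $\Q_pv$, which is open.
The inclusion holds because $\pi_U$ commutes with $\varphi$ and with $G$.

\noindent\ref{item:pencil} This is clear if $e$ and $f$ are proportional.
Otherwise, choose a subspace $W$ containing them as in the definition of admissibility.
Up to scalars, the maps $g^{-1}\varphi$ with $g\in G$ give finitely many automorphisms of $W$.
Each of them is either a scalar on the plane spanned by $e$ and $f$, or preserves at most two lines in that plane.
\end{proof}

\begin{lemma}[The stabilizer test]
\label{lem:test}
Let $0\ne e\in V$ be defined on $U\in\cU$.
Assume that there are $v_j\in V$ and integers $m_j\to\infty$ such that $\Stab_U(v_j)=U(e,m_j)$.
Then $S(e)\ne\emptyset$, and $S(v_j)\subseteq S(e)$ for all large $j$.
\end{lemma}

\begin{proof}
Put $U_m\coloneqq U(e,m)$ and
\begin{equation*}
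X_m\coloneqq\{g\in G:\varphi(U_m)=gU_mg^{-1}\}.
\end{equation*}
These sets are closed.
They decrease with $m$, since an automorphism of $U$ preserving $U_m$ also preserves $U_{m-1}$.
If $g\in\bigcap_mX_m$, then $\varphi e$ and $ge$ have the same kernel on $U$, and hence $g\in S(e)$.
Since $S(e)$ is open, compactness gives $X_m\subseteq S(e)$ for large $m$.
Comparing stabilizers gives $S(v_j)\subseteq X_{m_j}$, which proves the second assertion.

For the first assertion, it suffices to show that $X_m\ne\emptyset$ for $m=m_j$.
The cyclic $p$-group $U/U_m$ acts faithfully on the $\Q_p[U]$-module generated by $v_j$.
Hence this module has an irreducible summand $Y$ on which the action of $U$ has kernel $U_m$.
By Lemma~\ref{lem:basic}\ref{item:stable}, we have $\varphi Y\subseteq\sum_{g\in G}gY$.
The spaces $\varphi Y$ and $gY$ are irreducible $U$-modules, so $\varphi Y\simeq gY$ for some $g$.
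The kernels of these two actions are $\varphi(U_m)$ and $gU_mg^{-1}$.
Thus $g\in X_m$.
\end{proof}

\begin{lemma}
\label{lem:scalar}
The following hold:
\begin{enumerate}[(1)]
\item\label{item:all} If $S(v)\ne\emptyset$ for every $v\in V$, then $g^{-1}\varphi$ acts on $V$ by a scalar for some $g\in G$.
\item\label{item:scalar} If $\varphi$ acts by a scalar on a $G$-stable subspace $B$ of $V$, then $h^{-1}\varphi(h)$ acts trivially on $B$ for every $h\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:all} By Lemma~\ref{lem:basic}\ref{item:pencil}, the closed sets $S(v)$ have the finite intersection property.
For $g$ in their intersection, every nonzero vector of $V$ is an eigenvector of $g^{-1}\varphi$.

\noindent\ref{item:scalar} Cancel the scalar in the identity $\varphi(hv)=\varphi(h)\,\varphi v$ for $v\in B$.
\end{proof}

\section{Normal rigidity and regular representations}
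\label{sec:regular}

For a character $\theta\colon G\to\Z_p^\times$, write $\Z_p(\theta)$, $\Q_p(\theta)$ and $\F_p(\theta)$ for the corresponding $G$-modules of rank one.
Put
\begin{equation*}
\cH\coloneqq\varinjlim_NH^1(N,\Q_p(\theta)),
\end{equation*}
where $N$ runs through the open normal subgroups of $G$.
The group $G$ acts on cocycles by $(gf)(n)=\theta(g)f(g^{-1}ng)$.
Restriction and corestriction identify $H^1(N,\Q_p(\theta))$ with $\cH^N$.

Let $D\subseteq\ker\theta$ be a closed normal subgroup of $G$.
Restriction of cocycles defines a linear map
\begin{equation}
\label{eq:rho}
\rho\colon\cH\to\cG(D),\qquad\rho(gc)=\theta(g)\,g\rho(c).
\end{equation}
Its image is admissible.

\begin{lemma}
\label{lem:restriction}
Put $V\coloneqq\rho(\cH)$.
\begin{enumerate}[(1)]
\item\label{item:injective} The map $\rho$ is injective on the $G$-stable subspace $\sum_{d\in D}(1-d)\cH$.
\item\label{item:cocycle} Let $f\colon N\to\Q_p(\theta)$ be a cocycle with $e\coloneqq\rho(f)\ne0$, and consider the open subgroups $N_m\coloneqq f^{-1}(p^m\Z_p)$.
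If every $N_m$ with $m\ge1$ is the stabilizer in $N$ of an element of $\cH$, then $S(e)\ne\emptyset$ for every $G$-normal automorphism of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:injective} An element of $\ker\rho$ is represented by a cocycle $f$ on some $N$ that vanishes on $D\cap N$.
For $d\in D$ and $n\in N$, we have $n^{-1}d^{-1}nd\in D\cap N$, so $f(d^{-1}nd)=f(n)$.
Thus $\ker\rho\subseteq\cH^D$.
By Maschke's theorem, $\cH^D$ is a complement of $\sum_d(1-d)\cH$.

\noindent\ref{item:cocycle} By \ref{item:injective}, a class and its image under $\rho$ have the same stabilizer in $D$.
Put $U\coloneqq D\cap N$.
Then $U\cap N_m=e^{-1}(p^m\Z_p)$ is the stabilizer in $U$ of a vector of $V$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{definition}
A profinite group $G$ is \emph{$p$-full} if there is a character $\theta\colon G\to\Z_p^\times$ such that $\cH$ contains a copy of $\Q_p[G/N]$ for every open normal subgroup $N$ of $G$.
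\end{definition}

It is enough to check this condition for a cofinal family of subgroups $N$.
Consequently, it is unchanged when $\theta$ is multiplied by a character of finite order.

\begin{theorem}
\label{thm:full}
Every $p$-full profinite group is normally rigid.
\end{theorem}

\begin{proof}
Let $M$ be a nontrivial closed normal subgroup of $G$, and put $D\coloneqq M\cap\ker\theta$ and $V\coloneqq\rho(\cH)$.
We begin by showing that $D$ is infinite.
If $D$ is finite, then $\rho=0$, and $D$ acts trivially on $\cH$ by Lemma~\ref{lem:restriction}\ref{item:injective}.
Since $G$ acts faithfully on $\cH$, this gives $D=1$.
Then $M$ is central, because $[M,G]\subseteq D$.
Hence each $z\in M$ acts on $\cH$ by the scalar $\theta(z)$.
Since $\cH^G\ne0$, we obtain $\theta(z)=1$.
Thus $M=D=1$, a contradiction.

We claim that $G$ acts faithfully on $V$.
Suppose that $g\ne1$ acts trivially.
Choose $d\in D\setminus\{1,g\}$ and an open normal subgroup $N$ containing none of $g$, $d$ and $g^{-1}d$.
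By \eqref{eq:rho} and Lemma~\ref{lem:restriction}\ref{item:injective}, the element
\begin{equation*}
(g-\theta(g))(1-d)=g-gd-\theta(g)+\theta(g)d
\end{equation*}
annihilates $\cH$.
It therefore vanishes in $\Q_p[G/N]$.
But its coefficient at $gN$ is $1$.
This proves the claim.

The centralizer of $M$ acts trivially on $V$, so $G\to\Aut_G(M)$ is injective.
Let $\varphi\in\Aut_G(M)$.
Since $\cH$ contains the regular representations, every open subgroup of $G$ is the stabilizer of an element of $\cH$.
By Lemmas~\ref{lem:restriction}\ref{item:cocycle} and~\ref{lem:scalar}\ref{item:all}, we may compose $\varphi$ with a conjugation and assume that it acts on $V$ by a scalar.
Lemma~\ref{lem:scalar}\ref{item:scalar} and the claim then show that $\varphi$ is the identity.
\end{proof}

\section{Normal rigidity for Hilbertian fields, valued fields and presented groups}
\label{sec:examples}

We now verify $p$-fullness for the groups in Theorem~\ref{intro:examples}.
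For a field $K$, let $\theta$ be the $p$-adic cyclotomic character if $\chr K\ne p$, and let $\theta=1$ otherwise.
For every open subgroup $N$ of $G_K$, reduction induces an isomorphism
\begin{equation}
\label{eq:h90}
H^1(N,\Z_p(\theta))/p\xrightarrow{\sim}H^1(N,\F_p(\theta)).
\end{equation}
This follows from Kummer theory in the first case and from $\cd_pN\le1$ in the second.
The torsion subgroup of $H^1(N,\Z_p(\theta))$ is the image of $H^0(N,\Q_p(\theta)/\Z_p(\theta))$, and is therefore finite cyclic.

The next two propositions are $\Q_p$-linear counterparts of \cite[Proposition~2.1 and Theorem~3.6]{Yam26}.

\begin{proposition}
\label{prop:embedding}
Let $K$ be a Hilbertian field or a discretely valued field of characteristic $p$.
Then $G_K$ is $p$-full.
\end{proposition}

\begin{proof}
Let $N$ be an open normal subgroup on which $\theta$ is trivial modulo $p$, and put $\Gamma\coloneqq G_K/N$.
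For every finite $\F_p[\Gamma]$-module $A$, the map $G_K\to\Gamma$ lifts to a surjection $G_K\to A\rtimes\Gamma$.
This is Ikeda's theorem \cite[Proposition~18.4.5]{FJ23} for Hilbertian fields, and \cite[Theorem~1.1]{BST11} in the valued case.
Taking $A=\F_p[\Gamma]^2$ and dualizing, we find a free $\F_p[\Gamma]$-submodule of rank two in $H^1(N,\F_p(\theta))$.

Let $Y$ be the quotient of $H^1(N,\Z_p(\theta))$ by its torsion subgroup.
By \eqref{eq:h90}, the module $Y/pY$ is the quotient of $H^1(N,\F_p(\theta))$ by a submodule of dimension at most one.
Hence one of the two free summands injects into $Y/pY$.
Lift a generator of that summand to $y\in Y$.
The elements $\sigma y$ with $\sigma\in\Gamma$ are linearly independent modulo $p$, and therefore over $\Z_p$.
They span a copy of $\Q_p[\Gamma]$ in $\cH$.
\end{proof}

\begin{proposition}
\label{prop:mixed}
Let $K$ be a discretely valued field of characteristic zero and residue characteristic $p$.
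Then $G_K$ is $p$-full.
\end{proposition}

\begin{proof}
Let $L/K$ be a finite Galois extension with group $\Gamma$, and let $a\in L$ generate a normal basis.
Let $\widehat K$ be the completion of $K$, so that $L\otimes_K\widehat K=\prod_wL_w$ is the product of the completions of $L$.
For large $n$, the element $x\coloneqq1+p^na$ is a principal unit in every $L_w$, and $p^{-n}\log x$ tends to $a$ in $\prod_wL_w$ as $n\to\infty$.
Thus we can choose $n$ such that the elements $\log\sigma(x)=\sigma(\log x)$ with $\sigma\in\Gamma$ are linearly independent over $\widehat K$.

It suffices to show that the classes of the $\sigma(x)$ in $H^1(G_L,\Z_p(\theta))=\varprojlim_kL^\times/L^{\times p^k}$ are linearly independent over $\Z_p$.
Consider a relation with coefficients $c_\sigma\in\Z_p$.
In each $L_w$, the principal unit $y\coloneqq\prod_\sigma\sigma(x)^{c_\sigma}$ is then a $p^k$-th power for every $k$.
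Since the residue characteristic is $p$, its $p^k$-th roots are principal units, and so $y\equiv1$ modulo the $(k+1)$-st power of the maximal ideal.
Hence $y=1$.
Taking logarithms gives $\sum_\sigma c_\sigma\log\sigma(x)=0$, so all $c_\sigma$ vanish.
\end{proof}

\begin{theorem}
\label{thm:examples}
The groups in Theorem~\ref{intro:examples}, and their almost pro-$\mathcal C$-maximal quotients with $\Z/p\Z\in\mathcal C$, are $p$-full.
In particular, they are normally rigid.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:embedding} and~\ref{prop:mixed} cover the absolute Galois groups.
Let $G$ have $e$ generators and $d\le e-2$ relations, and take $\theta=1$.
Let $W$ be an irreducible $\Q_p$-representation of a finite quotient $G/N$.
The space of cocycles $G\to W$ is the kernel of a linear map $W^e\to W^d$.
Hence
\begin{equation*}
\dim\Hom_G(W^*,H^1(N,\Q_p))=\dim H^1(G,W)\ge(e-d-1)\dim W\ge\dim W.
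\end{equation*}
Since $\dim\Hom_G(W^*,\Q_p[G/N])=\dim W$, the module $H^1(N,\Q_p)$ contains $\Q_p[G/N]$.
For a free profinite group of infinite rank, $H^1(G,W)$ is infinite-dimensional, and the same conclusion follows.

Now let $G$ be $p$-full, and let $R$ be the kernel of an almost pro-$\mathcal C$-maximal quotient.
Since $\mathcal C$ is closed under extensions and contains $\Z/p\Z$, the group $R$ has no nontrivial pro-$p$ quotient.
After multiplying $\theta$ by a character of finite order, we may assume that its image is pro-$p$.
Then $\theta(R)=1$ and $\Hom(R,\Q_p)=0$.
Thus $H^1(N/R,\Q_p(\theta))=H^1(N,\Q_p(\theta))$ for every open normal subgroup $N\supseteq R$, and $G/R$ is $p$-full.
The last assertion is Theorem~\ref{thm:full}.
\end{proof}

A pro-$\mathcal C$ group with $e$ generators and $d$ relations is the maximal pro-$\mathcal C$ quotient of a profinite group with such a presentation.
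Theorem~\ref{thm:examples} and Lemma~\ref{lem:subgroups} therefore settle both problems stated in the Introduction.

\section{Kummer classes and the five-term relation}
\label{sec:kummer}

A field is \emph{$p$-closed} if it has no Galois extension of degree $p$.
In this section, $K$ is a field of characteristic different from $p$, and $\Omega$ is a $p$-closed Galois extension of $K$ containing $\mu_p$.
Then $\Omega$ contains all $p$-power roots of its elements.
Put $G\coloneqq\Gal(\Omega/K)$, let $\theta$ be the cyclotomic character, and fix a closed normal subgroup $D$ of $G$ contained in $\ker\theta$.

Fix an isomorphism $\varprojlim_n\mu_{p^n}\simeq\Z_p$.
For $x\in\Omega^\times$, the action on the $p$-power roots of $x$ defines the Kummer character $\kappa_x\colon\Stab_D(x)\to\Z_p$.
Write $[x]\in\cG(D)$ for its germ.
Then
\begin{equation*}
[xy]=[x]+[y],\qquad[-x]=[x],\qquad[gx]=\theta(g)\,g[x]\quad(g\in G).
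\end{equation*}
Hence the $\Q_p$-span $V$ of all classes $[x]$ is admissible.
For $x\in\Omega\setminus\{0,1\}$, put
\begin{equation*}
e_1(x)\coloneqq[x],\quad e_2(x)\coloneqq[1-x],\quad e_3(x)\coloneqq[1-x^{-1}]=e_2(x)-e_1(x),\quad
\delta(x)\coloneqq[x]\wedge[1-x]\in\textstyle\bigwedge^2V.
\end{equation*}

\begin{definition}
An element $x\in\Omega\setminus\{0,1\}$ is \emph{regular} if $\delta(x)\ne0$.
Let $B$ be the span of the classes $[x]$ for which $e_1(x)$, $e_2(x)$ and $e_3(x)$ are all nonzero.
\end{definition}

The subspace $B$ is $G$-stable and contains the classes of all regular elements.
If $x$ is regular, then so are $1-x$ and $1-x^{-1}$.

\begin{lemma}
\label{lem:trivial-quotient}
The group $D$ acts trivially on $V/B$.
\end{lemma}

\begin{proof}
If $[w]\notin B$, then $[1-w]\in\{0,[w]\}$ by the definition of $B$.
Call $w$ \emph{small} if $[w]\notin B$ and $[1-w]=0$.
For $[w]\notin B$, exactly one of $w$ and $w^{-1}$ is small.

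We claim that a product of small elements is small whenever its class lies outside $B$.
Consider first two factors $w,w'$, and put $t\coloneqq w(w'-1)/(1-w)$.
Then $[t]=[w]$ and $1-t=(1-ww')/(1-w)$.
Hence $[1-ww']=[1-t]\in\{0,[w]\}$.
Since $[ww']\notin B$, we also have $[1-ww']\in\{0,[w]+[w']\}$.
Thus $[1-ww']=0$.
Among any three nonzero vectors of $V/B$, some two have nonzero sum.
So, if there are at least three factors, we can replace two of them by their product, and the claim follows by induction.

Let $d\in D$ and $x\in\Omega^\times$, and suppose that the class of $w\coloneqq d(x)/x$ is not in $B$.
For some $n\ge2$, we have $\prod_{i=0}^{n-1}d^i(w)=1$.
Replacing $w$ by its inverse if necessary, we may assume that $w$ is small.
Then $w^{-1}=\prod_{i=1}^{n-1}d^i(w)$ is small by the claim, a contradiction.
\end{proof}

The second part of the next lemma is a form of the theorem on commuting pairs of Bogomolov--Tschinkel \cite{BT02}.
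We include a proof, based on the projective argument of \cite{Top17}.

\begin{lemma}
\label{lem:span}
If a regular element exists, then $B$ is spanned by the classes of the regular elements.
Otherwise $\dim B\le1$.
\end{lemma}

\begin{proof}
Let $x$ be regular, and let $B_0$ be the span of the classes of the regular elements.
For $[w]\notin B_0$, we must show that $[1-w]\in\{0,[w]\}$.
Neither $w$ nor $w/x$ is regular, so
\begin{equation*}
[1-w]=\alpha[w],\qquad[x-w]=\beta[w]+(1-\beta)[x]
\end{equation*}
for some $\alpha,\beta\in\Q_p$.
For $t\coloneqq(1-w)/(1-x)$, this gives
\begin{equation*}
[t]=\alpha[w]-[1-x],\qquad[1-t]=\beta[w]+(1-\beta)[x]-[1-x].
\end{equation*}
If $t$ is regular, then $[t]\in B_0$ and $\alpha=0$.
Otherwise these two vectors are proportional.
Since $[w]$, $[x]$ and $[1-x]$ are linearly independent, we then have $\alpha=\beta=1$.
This proves the first assertion.

Assume now that no element is regular and that $\dim B\ge2$.
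Then there are $x,y$ with linearly independent classes such that $[1-x]=\alpha[x]$ and $[1-y]=\beta[y]$ with $\alpha,\beta\notin\{0,1\}$.
Let $U$ be an open subgroup of $D$ fixing $x$ and $y$, and put $F\coloneqq\Omega^U$.
Choose $u_1,u_2\in U$ such that the homomorphism
\begin{equation*}
\Psi\colon F^\times\to\Z_p^2,\qquad z\mapsto(\kappa_z(u_1),\kappa_z(u_2)),
\end{equation*}
has linearly independent values at $x$ and $y$.
Put $P(z)\coloneqq(1:\Psi(z))\in\mathbb P^2(\Q_p)$.
If $z=z'+z''$ with all three terms in $F^\times$, then $P(z)$, $P(z')$ and $P(z'')$ are collinear, because $z'/z$ is not regular.
Consider the basis
\begin{equation*}
P_0\coloneqq(1,0,0),\qquad P_1\coloneqq\tfrac{\alpha}{1-\alpha}(1,\Psi(x)),\qquad P_2\coloneqq\tfrac{\beta}{1-\beta}(1,\Psi(y))
\end{equation*}
of $\Q_p^3$.
Call a nonzero vector $r=(a,b,c)\in\Z^3$ \emph{good} if $z_r\coloneqq a-bx-cy$ is nonzero and $P(z_r)$ is represented by $aP_0+bP_1+cP_2$.
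The standard basis vectors, $(1,1,0)$ and $(1,0,1)$ are good, and the negative of a good vector is good.
Moreover, suppose that $r=s+t=s'+t'$, where $\{s,t\}$ and $\{s',t'\}$ are pairs of good vectors spanning two distinct planes.
Then $r$ is good.
Indeed, $z_r\ne0$ since $P(z_s)\ne P(z_t)$, and $P(z_r)$ is the intersection of the two corresponding lines.

Call a basis $(u,v,w)$ of $\Z^3$ good if $u$, $v$, $w$ and $u+v+w$ are good.
The rule above shows that the standard basis is good.
For a good basis, apply the rule successively to
\begin{equation*}
u+v=(u+v+w)-w,\qquad u-v=(u+w)-(v+w),\qquad(u-v)+w=u+(w-v),
\end{equation*}
and to the identities obtained by permuting $u,v,w$.
It follows that $(u,-v,w)$ and $(u+v,-v,w)$ are good bases.
Together with permutations, these operations generate $\mathrm{GL}_3(\Z)$.
Hence every primitive vector is good, and $P(F^\times)$ is dense in $\mathbb P^2(\Q_p)$.
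This is impossible, since $\Psi$ takes values in the compact set $\Z_p^2$.
\end{proof}

We need two ways to produce regular elements.
The first is the classical five-term relation.

\begin{lemma}
\label{lem:five-term}
If $\delta(x)\ne\delta(y)$, then there are a regular element $z$ and $\nu\in\{1,2,3\}$ such that $[z]=e_\nu(x)-e_\nu(y)$.
\end{lemma}

\begin{proof}
Write $a,b,c,d,s$ for the classes of $x$, $1-x$, $y$, $1-y$ and $x-y$.
Then
\begin{align*}
&\delta\Bigl(\frac xy\Bigr)-\delta\Bigl(\frac{1-x}{1-y}\Bigr)+\delta\Bigl(\frac{1-x^{-1}}{1-y^{-1}}\Bigr)\\
&\qquad=(a-c)\wedge(s-c)-(b-d)\wedge(s-d)+(b-a+c-d)\wedge(s-a-d)\\
&\qquad=a\wedge b-c\wedge d.
\end{align*}
The last expression is nonzero, so one of the three arguments on the left is regular.
\end{proof}

The second is the extraction of roots.
If $x$ is regular and $y^p=x$, then $[1-x]=\sum_{\zeta\in\mu_p}[1-\zeta y]$ does not belong to $\Q_p[x]$.
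Hence some $\zeta y$ is regular.
We can therefore choose regular elements $x_0=x,x_1,x_2,\ldots$ with $x_{j+1}^p=x_j$.
We call such a sequence a \emph{tower} over $x$.

\begin{lemma}
\label{lem:tower}
Let $(x_j)$ be a tower over a regular element $x$, and let $U$ be an open subgroup of $D$ that fixes $x$.
\begin{enumerate}[(1)]
\item\label{item:norm} There is a largest $i$ such that $U$ fixes $x_i$. For $j\ge i$ and $\nu\in\{1,2,3\}$, we have
\begin{equation*}
\pi_Ue_\nu(x_j)=p^{i-j}e_\nu(x_i).
\end{equation*}
\item\label{item:shrink} There are integers $m_j\to\infty$ such that $\Stab_U(e_2(x_j))=\Stab_U(e_3(x_j))=U([x],m_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:norm} The integer $i$ exists because $[x]\ne0$.
The field $\Omega^U$ contains $\mu_{p^\infty}$, and $x_i$ is not a $p$-th power in it.
By Kummer theory, the $U$-orbit of $x_j$ is $\mu_{p^{j-i}}x_j$.
The case $\nu=2$ follows from $\prod_{\zeta}(1-\zeta x_j)=1-x_i$, where $\zeta$ runs through $\mu_{p^{j-i}}$.
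The case $\nu=1$ is clear, and subtraction gives the case $\nu=3$.

\noindent\ref{item:shrink} The two stabilizers are equal, since $U$ fixes $e_1(x_j)$.
The group $E\coloneqq\ker(\kappa_x|_U)$ fixes every $x_j$, so the stabilizers have the stated form.
Suppose that $m_j\le m$ for infinitely many $j$.
Apply \ref{item:norm} to $U'\coloneqq U([x],m)$, and let $i$ be the resulting integer.
For infinitely many $j\ge i$, we obtain $[1-x_i]=p^{j-i}[1-x_j]$.
Both sides are defined on $\Stab_{U'}(x_j)$, which contains $E$.
Hence $\kappa_{1-x_i}(E)\subseteq p^{j-i}\Z_p$ for these $j$, and $\kappa_{1-x_i}$ vanishes on $E$.
Thus $[1-x_i]$ is a multiple of $[x]$, contrary to the regularity of $x_i$.
\end{proof}

\begin{proposition}
\label{prop:linking}
Assume that a regular element exists, and let $\varphi\in\Aut_G(D)$.
Then $g^{-1}\varphi$ acts on $B$ by a scalar for some $g\in G$.
\end{proposition}

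\begin{proof}
By Lemmas~\ref{lem:test} and~\ref{lem:tower}\ref{item:shrink}, the set $S([x])$ is nonempty for every regular $x$.
Given regular elements $x$ and $y$, we construct a regular element $z$ such that
\begin{equation}
\label{eq:linking}
S([z])\subseteq S([x])\cap S([y]).
\end{equation}
Choose towers $(x_j)$ and $(y_j)$.
The same two lemmas give an integer $j_0$ such that
\begin{equation}
\label{eq:directions}
S(e_\nu(x_j))\subseteq S([x]),\qquad S(e_\nu(y_j))\subseteq S([y])\qquad(j\ge j_0,\ \nu=1,2,3).
\end{equation}
Here the case $\nu=1$ holds because the vectors are proportional.
Put $y'\coloneqq y_{j_0}$, and choose $U\in\cU$ fixing $x_{j_0}$ and $y'$.
Let $i\ge j_0$ be the largest integer such that $U$ fixes $x_i$.

If $\delta(x_j)=\delta(y')$ with $j\ge i$, then applying $\bigwedge^2\pi_U$ gives $p^{2(i-j)}\delta(x_i)=\delta(y')$.
This happens for at most one $j$.
For every other $j\ge i$, Lemma~\ref{lem:five-term} gives a regular element $z_j$ and an index $\nu$, depending on $j$, such that $[z_j]=e_\nu(x_j)-e_\nu(y')$.
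By Lemma~\ref{lem:tower}\ref{item:norm},
\begin{equation*}
\pi_U[z_j]=p^{i-j}e_\nu(x_i)-e_\nu(y').
\end{equation*}
For large $j$, Lemma~\ref{lem:basic}\ref{item:average} and~\ref{item:pencil} therefore give
\begin{equation*}
S([z_j])\subseteq S(\pi_U[z_j])\subseteq S(e_\nu(x_i))\cap S(e_\nu(y')).
\end{equation*}
Together with \eqref{eq:directions}, this proves \eqref{eq:linking}.

By \eqref{eq:linking} and compactness, some $g\in G$ belongs to $S([x])$ for every regular $x$.
Put $\psi\coloneqq g^{-1}\varphi$.
For a regular element $x$, the three vectors $e_\nu(x)$ are eigenvectors of $\psi$ and span distinct lines in one plane.
Hence $\psi$ acts on that plane by a scalar $c(x)$.
Suppose that $c(x)\ne c(y)$.
The two planes then meet only in $0$, so $\delta(x)\ne\delta(y)$.
Lemma~\ref{lem:five-term} gives a regular element whose class $e_\nu(x)-e_\nu(y)$ is not an eigenvector of $\psi$, a contradiction.
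Thus $c(x)$ is independent of $x$, and Lemma~\ref{lem:span} completes the proof.
\end{proof}

\section{Normal rigidity for arbitrary fields}
\label{sec:main}

To pass from Proposition~\ref{prop:linking} to the group itself, we need to control the kernel of the action on $V$.
The following lemma combines the lifting of characters with the transfer, as in \cite[Lemma~6.2]{Yam26}.

\begin{lemma}
\label{lem:transfer}
Let $D$ be a profinite group, and let $V$ be a $D$-stable subspace of $\cG(D)$.
Assume that, for every closed subgroup $U$ of $D$ and every homomorphism $\chi\colon U\to\F_p$, there are an open subgroup $U'\supseteq U$ of $D$ and a homomorphism $f\colon U'\to\Z_p$ whose germ lies in $V$ and whose restriction to $U$ lifts $\chi$.
If a closed subgroup $C$ of $D$ acts trivially on $V$, then $[C,C]$ has order prime to $p$.
\end{lemma}

\begin{proof}
Otherwise there are $c\in[C,C]$ and an open normal subgroup $U_1$ of $C$ such that $cU_1$ has order $p$.
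Put $U\coloneqq\langle c\rangle U_1$, and choose $\chi\colon U\to\F_p$ with $\chi(c)\ne0$.
Let $f$ be a lift as in the hypothesis.
Since the germ of $f$ is $C$-invariant, so is $f|_{U_1}$.
Let $\tilde f\colon C\to\Z_p$ be the composite of the transfer $C\to U_1^{\mathrm{ab}}$ with $f$.
On $U_1$, it is the sum of the $C/U_1$-conjugates of $f$, which equals $[C:U_1]f$.
Since $\Z_p$ is torsion-free, the equality $\tilde f=[C:U_1]f$ holds on $U$ as well.
But $\tilde f(c)=0$ and $f(c)\ne0$, a contradiction.
\end{proof}

If $G$ satisfies \eqref{eq:star} and $C$ is a closed normal subgroup such that $C^{[2]}$ has order prime to $p$, then $C=1$.
Indeed, \eqref{eq:star} applies in turn to $C^{[2]}$, $[C,C]$ and $C$.
We first use this in the case needed for fields of characteristic $p$.

\begin{proposition}
\label{prop:cd-one}
Let $G$ be a profinite group with $\cd_pG\le1$ that satisfies \eqref{eq:star}.
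Then $G$ is normally rigid.
\end{proposition}

\begin{proof}
Let $M$ be a nontrivial closed normal subgroup, and let $Z$ be its centralizer.
The abelian normal subgroup $Z\cap M$ is trivial.
If $Z\ne1$, then $p$ divides the orders of both $M$ and $Z$.
Since the Sylow $p$-subgroups of $G$ are torsion-free, this gives $\Z_p^2\subseteq M\times Z$, contrary to $\cd_pG\le1$.
Thus $G\to\Aut_G(M)$ is injective.

Use the notation of Section~\ref{sec:regular} with $\theta=1$, $D=M$ and $V=\rho(\cH)$.
A homomorphism from a closed subgroup of $G$ to $\F_p$ extends to an open subgroup, on which it lifts to $\Z_p$ because $\cd_pG\le1$.
Hence Lemma~\ref{lem:transfer} applies, and \eqref{eq:star} shows that $M$ acts faithfully on $V$.
Since $M$ is nonabelian, we have $\dim V\ge2$.

Let $\varphi\in\Aut_G(M)$ and $0\ne e\in V$.
Since $\dim V\ge2$, there are an open normal subgroup $N$ of $G$ and a surjection $(f,f')\colon N\to\Z_p^2$ such that $\rho(f)$ is a nonzero multiple of $e$.
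Let $F$ be the free pro-$p$ group of rank two.
As $\cd_pN\le1$, this surjection lifts to a homomorphism $N\to F$, which is surjective by the Frattini argument.
The inverse image $F_m\subseteq F$ of $p^m\Z_p\times\Z_p$ is free of rank $p^m+1$.
For $m\ge1$, the $F_{m-1}$-invariants of $\Hom(F_m,\Q_p)$ have dimension $p^{m-1}+1$.
Thus some element of $\Hom(F_m,\Q_p)$ has stabilizer $F_m$.
Its inflation to $\cH$ has stabilizer $f^{-1}(p^m\Z_p)$ in $N$.
Lemma~\ref{lem:restriction}\ref{item:cocycle} gives $S(e)\ne\emptyset$.
Since $M$ acts faithfully on $V$, Lemma~\ref{lem:scalar} shows that $\varphi$ is a conjugation.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $K$ be a field, and let $\Omega$ be a $p$-closed Galois extension of $K$.
If $\chr K\ne p$, assume that $\mu_p\subset\Omega$.
If $G\coloneqq\Gal(\Omega/K)$ satisfies \eqref{eq:star}, then $G$ is normally rigid.
\end{theorem}

\begin{proof}
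If $\chr K=p$, the Artin--Schreier sequence $0\to\F_p\to\Omega\to\Omega\to0$ gives $\cd_pG\le1$, and Proposition~\ref{prop:cd-one} applies.
Assume from now on that $\chr K\ne p$.

Let $M$ be a nontrivial closed normal subgroup of $G$.
We use Section~\ref{sec:kummer} with $D\coloneqq M\cap\ker\theta$.
By Kummer theory, every homomorphism from a closed subgroup $U$ of $D$ to $\F_p$ is the reduction of $\kappa_x$ for some nonzero $x\in\Omega^U$.
Thus $V$ satisfies the hypothesis of Lemma~\ref{lem:transfer}.
Let $C$ be the group of elements of $M$ that act on $B$ by scalars.
It is closed and normal in $G$.
The subgroup $[C,C]$ of $D$ acts trivially on $B$, and also on $V/B$ by Lemma~\ref{lem:trivial-quotient}.
Since its orbits are finite, it acts trivially on $V$.
By Lemma~\ref{lem:transfer}, the order of $C^{[2]}$ is prime to $p$.
Hence $C=1$.
In particular $\dim B\ge2$, and a regular element exists by Lemma~\ref{lem:span}.

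Let $\varphi\in\Aut_G(M)$.
By Proposition~\ref{prop:linking}, we may compose $\varphi$ with a conjugation and assume that it acts on $B$ by a scalar.
Lemma~\ref{lem:scalar}\ref{item:scalar} gives $h^{-1}\varphi(h)\in C=1$ for every $h\in M$.
This proves that $G\to\Aut_G(M)$ is surjective.

It remains to prove that the centralizer $Z$ of $M$ is trivial.
Suppose that $Z\ne1$.
We have $Z\cap M=1$ by \eqref{eq:star}.
Put $D_1\coloneqq M\cap\ker\theta$ and $D_2\coloneqq Z\cap\ker\theta$, and now use Section~\ref{sec:kummer} with $D\coloneqq D_1\times D_2$.
Then
\begin{equation*}
\cG(D)=\cG(D_1)\oplus\cG(D_2),
\end{equation*}
and each factor of $D$ acts trivially on the summand belonging to the other factor.
Let $t$ be regular, and let $U=U_1\times U_2$ be an open subgroup of $D$ fixing $t$, with $U_k\subseteq D_k$.
The stabilizer in $U$ of any vector is a product of a subgroup of $U_1$ and a subgroup of $U_2$.
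By Lemma~\ref{lem:tower}\ref{item:shrink}, the kernel of $\kappa_t|_U$ is an intersection of such stabilizers, and is therefore such a product.
Since $\Z_p$ is directly indecomposable, $[t]$ belongs to one of the two summands.

Applying the second paragraph to $M$ and to $Z$, we find an element $x$ that is regular with respect to $D_1$ and an element $y$ that is regular with respect to $D_2$.
Both are regular with respect to $D$.
By what we have just shown, $e_\nu(x)\in\cG(D_1)$ and $e_\nu(y)\in\cG(D_2)$ for every $\nu$.
In particular $\delta(x)\ne\delta(y)$.
Lemma~\ref{lem:five-term} gives a regular element whose class belongs to neither summand, a contradiction.
\end{proof}

\section{Normal automorphisms and tame inertia}
\label{sec:inertia}

We deduce Theorem~\ref{intro:pro-p} from the preceding results and a computation in semidirect products.

\begin{lemma}
\label{lem:semidirect}
Let $Q$ be a profinite group, and let $A=\prod_i\Z_{\ell_i}(\theta_i)$ for primes $\ell_i$ and characters $\theta_i\colon Q\to\Z_{\ell_i}^\times$.
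Let $\varphi$ be a normal automorphism of $A\rtimes Q$ that induces the identity on the quotient $Q$.
After composition with an inner automorphism, it has the form
\begin{equation*}
((a_i)_i,q)\mapsto((u_ia_i)_i,q),\qquad u_i\in\Z_{\ell_i}^\times.
\end{equation*}
Moreover, $u_i=1$ whenever $H^1(Q,\Q_{\ell_i}(\theta_i))\ne0$.
\end{lemma}

\begin{proof}
Fix $i$ and omit it from the notation.
A cocycle $z\colon Q\to\Q_\ell(\theta)$ that vanishes on $\ker\theta$ is a coboundary.
Indeed, it factors through the abelian group $\theta(Q)$, so $(\theta(q)-1)z(q')=(\theta(q')-1)z(q)$ for all $q,q'\in Q$.

On the quotient $\Z_\ell(\theta)\rtimes Q$, the automorphism $\varphi$ induces a normal automorphism $(a,q)\mapsto(ua+z(q),q)$, where $z$ is a cocycle.
It preserves the normal subgroup $\{0\}\times\ker\theta$.
Hence $z(q)=(\theta(q)-1)b$ for some $b\in\Q_\ell$, where we take $b=0$ if $\theta=1$.
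Let $J\subseteq\Z_\ell$ be the ideal generated by the elements $\theta(q)-1$.
The normal subgroup $J\rtimes Q$ is preserved as well, so $bJ\subseteq J$ and $b\in\Z_\ell$.
Composing $\varphi$ with conjugation by $(b_i)_i\in A$ gives the required form.

If $H^1(Q,\Q_\ell(\theta))\ne0$, there is a cocycle $f\colon Q\to\Z_\ell(\theta)$ that does not vanish on $\ker\theta$.
The graph $\{(f(q),q):q\in\ker\theta\}$ is a closed normal subgroup of $\Z_\ell(\theta)\rtimes Q$.
Since it is preserved, we have $u=1$.
\end{proof}

Let $p$ be odd, and let $K$ contain a primitive $p$-th root of unity.
A valuation on $K$ is \emph{$p$-Henselian} if it extends uniquely to the maximal pro-$p$ extension.
We use the following facts.
\begin{enumerate}[(V1)]
\item\label{item:v1} A valuation with residue characteristic different from $p$ and maximal ideal $\mathfrak m$ is $p$-Henselian if and only if $1+\mathfrak m\subseteq K^{\times p}$ \cite{Wad83}.
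\item\label{item:v2} For such a $p$-Henselian valuation with residue field $k$, we have $G_K(p)\simeq\Z_p(\theta)^I\rtimes G_k(p)$ for some set $I$, where $\theta$ is the cyclotomic character \cite[Section~22.1]{Efr06}.
\item\label{item:v3} If $G_K(p)$ is not procyclic and has a nontrivial abelian closed normal subgroup, then $K$ has a nontrivial $p$-Henselian valuation with residue characteristic different from $p$. This is the main theorem of Engler--Koenigsmann \cite{EK98}.
\end{enumerate}

\begin{theorem}
\label{thm:pro-p}
Let $p$ be an odd prime, and let $K$ be a field containing a primitive $p$-th root of unity.
Then $G_K(p)$ has a normal automorphism that is not inner if and only if $G_K(p)$ is abelian and nontrivial.
\end{theorem}

\begin{proof}
In the nontrivial abelian case, inversion is such an automorphism.
Assume that $G_K(p)$ is nonabelian, and let $\varphi$ be a normal automorphism.
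Consider the $p$-Henselian valuation rings of $K$ in which $p$ is a unit, including $K$ itself.
By \ref{item:v1}, this family is closed under intersections of chains, so it has a minimal member.
Let $k$ be its residue field.
By \ref{item:v1}, a composite of two such valuations is again $p$-Henselian.
Thus $k$ has no nontrivial valuation of this kind.
By \ref{item:v2} and \ref{item:v3}, we have $G_K(p)=A\rtimes Q$, where $A=\Z_p(\theta)^I$, and $Q=G_k(p)$ is either procyclic or satisfies \eqref{eq:star}.

Suppose that $Q$ is not procyclic.
By Theorem~\ref{thm:main}, we may assume that $\varphi$ induces the identity on $Q$.
The group $H^1(Q,\Z_p(\theta))$ has cyclic torsion subgroup and surjects onto the noncyclic group $k^\times/k^{\times p}$.
Hence $H^1(Q,\Q_p(\theta))\ne0$, and $\varphi$ is inner by Lemma~\ref{lem:semidirect}.

Suppose that $Q$ is procyclic.
Since $G_K(p)$ is nonabelian, $A\ne0$ and $\theta$ maps $Q$ isomorphically onto $1+J$ for a nonzero ideal $J\subseteq p\Z_p$.
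Every closed subgroup of $A$ is normal, so $\varphi$ acts on $A$ by a scalar $u$.
As $Q$ acts faithfully on $A$, it follows that $\varphi$ induces the identity on $Q$.
By Lemma~\ref{lem:semidirect}, we may assume that $\varphi(a,q)=(ua,q)$.
Let $\gamma$ generate $Q\simeq\Z_p$.
One coordinate of $A$ gives an abelian quotient $\Z_p/J\times Q$, in which $\varphi$ preserves the closed subgroup generated by $(1,\gamma)$.
Hence $u\in1+J=\theta(Q)$, and $\varphi$ is conjugation by an element of $Q$.
\end{proof}

\begin{remark}
The statement fails for $p=2$.
The group $\Z_2\rtimes\{\pm1\}$ is the maximal pro-$2$ Galois group of $\mathbb R((t))$, and $(a,\varepsilon)\mapsto(3a,\varepsilon)$ is normal but not inner.
\end{remark}

Recall that the higher local fields of dimension $0$ are the finite fields, and that those of dimension $n\ge1$ are the complete discretely valued fields whose residue field has dimension $n-1$.

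\begin{theorem}
\label{thm:hlf}
If $K$ is a higher local field of positive dimension, then every normal automorphism of $G_K$ is inner.
\end{theorem}

\begin{proof}
We use induction on the dimension.
Let $k$ be the residue field of $K$.
If $\chr k>0$, apply Theorem~\ref{thm:examples}.
Otherwise $k$ has positive dimension, and $G_K\simeq\prod_\ell\Z_\ell(1)\rtimes G_k$.
By induction, we may assume that the given automorphism induces the identity on $G_k$.
A uniformizer of $k$ has infinite order in $\varprojlim_nk^\times/k^{\times\ell^n}$, so $H^1(G_k,\Q_\ell(1))\ne0$ for every $\ell$.
Lemma~\ref{lem:semidirect} completes the proof.
\end{proof}

We conclude by showing that the absence of abelian normal subgroups is not sufficient in Theorem~\ref{intro:main}.

\begin{lemma}
\label{lem:counterexample}
There is a field $K$ such that $G_K$ has no nontrivial abelian closed normal subgroup but has a normal automorphism that is not inner.
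\end{lemma}

\begin{proof}
Let $p_1$, $p_2$ and $r$ be distinct primes.
Let $P_i$ be the free pro-$p_i$ group on the set $\coprod_n\Z/r^n\Z$ converging to $1$.
The group $\Gamma\coloneqq\Z_r$ acts continuously on $P_i$ by translating the generators, and its action on $P_i^{\mathrm{ab}}$ is faithful.
Put $G\coloneqq(P_1\times P_2)\rtimes\Gamma$.
Its Sylow subgroups are free, so $G$ is projective.
Every projective profinite group is an absolute Galois group \cite[Corollary~26.1.2]{FJ23}.

An abelian closed normal subgroup of $G$ meets each nonabelian free group $P_i$ trivially, and therefore centralizes $P_1\times P_2$.
Since $\Gamma$ acts faithfully on $P_1^{\mathrm{ab}}$, it lies in the center of $P_1\times P_2$, which is trivial.

Let $\gamma$ generate $\Gamma$, and define an automorphism of $G$ by $\varphi(a_1,a_2,t)\coloneqq(\gamma(a_1),a_2,t)$.
A closed normal subgroup of $G$ is generated by its intersections with the Sylow subgroups $P_1$, $P_2$ and $\Gamma$.
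Each of these intersections is preserved by $\varphi$, so $\varphi$ is normal.
If $\varphi$ were conjugation by an element with image $t\in\Gamma$, then the action on $P_1^{\mathrm{ab}}$ would give $t=\gamma$, whereas the action on $P_2^{\mathrm{ab}}$ would give $t=1$.
Thus $\varphi$ is not inner.
\end{proof}

\end{document}
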